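\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\vol}{\operatorname{vol}}

\title{\textsc{Parking and the random minimum Steiner tree}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the complete graph on $n$ vertices with independent exponential edge lengths of mean $n$, and let $S_{n,k}$ be the length of the shortest tree joining $k$ given vertices. Bollob\'as, Gamarnik, Riordan and Sudakov proved that $S_{n,k}\sim(k-1)\log(n/k)$ when $k=o(n)$. In this paper, we find the limit law of $S_{n,k}$ and the limit shape of the optimal tree for every fixed $k$. When $k\to\infty$ and $k=o(n)$, we prove that
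\[S_{n,k}=(k-1)\log\frac nk-(2k-4)\log\log\frac nk+(\kappa+o_\PP(1))\,k,\]
where $\kappa=1+\gamma+\log(j_0J_1(j_0))\approx1.799$ and $j_0$ is the first zero of the Bessel function $J_0$. The proof views the optimal tree as a fully parked tree.
\end{abstract}

\section{Introduction}

The study of shortest trees in the complete graph with random edge lengths goes back to Frieze's $\zeta(3)$ theorem \cite{Fri} for the minimum spanning tree. At the other extreme, Janson \cite{Jan99} found the limit law of the distance between two given vertices. The \emph{minimum Steiner tree}, which has to join $k$ given vertices and may use any of the others, interpolates between these two problems. Bollob\'as, Gamarnik, Riordan \& Sudakov \cite{BGRS} obtained its length up to a factor $1+o(1)$ when $k=o(n)$. Later works treat the worst choice of the $k$ vertices \cite{DG} and trees of bounded depth \cite{AFW}, again to first order. The cavity method is applied to the problem in \cite{Bay}.

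To our knowledge, neither a second term nor a limit law was known for any $k$ with $3\leq k=o(n)$. For $k=\alpha n$ with $\alpha<1$, even the leading constant is unknown \cite{AFW}, and \cite{BGRS} only gives its first order as $\alpha\to0$. In this paper, we solve the fluctuation problem for all fixed $k$, and we determine the length per terminal up to an additive $o(1)$ in the rest of the range $k=o(n)$. We use the approach by which Chen \& Contat \cite{CC} located the phase transition of the parking process on supercritical geometric trees.

\paragraph{Steiner trees.}
Give the edges of the complete graph on $[n]=\{1,\dots,n\}$ independent exponential lengths with mean $n$. The vertices $1,\dots,k$ are the \emph{terminals}. Let $\mathcal T$ be the shortest tree containing them, $S_{n,k}$ its length, and $d_{\mathcal T}$ the distance along $\mathcal T$. The theorem of \cite{BGRS} says that $S_{n,k}\sim(k-1)L$ in probability when $k=o(n)$, where throughout the paper
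\[L:=\log(n/k).\]
Our results involve the Bessel functions $J_0,J_1$ and the numbers $v_2=1$, $v_3=\frac12$, $v_4=\frac58$, $v_5=\frac{61}{48},\dots$ determined by
\begin{equation}\label{eq:bessel}
\sqrt{2V}\,J_1\big(\sqrt{2V}\big)=z,\qquad\text{where}\quad V(z)=\sum_{j\geq1}v_{j+1}\frac{z^j}{j!}.
\end{equation}
We will see in Section \ref{sec:fpt} that $v_k$ is the volume of a space of metric trees with $k$ labelled leaves, the \emph{fully parked trees}. A Gumbel variable $\Lambda$ has law $\PP(\Lambda\leq x)=\exp(-e^{-x})$, and its mean is Euler's constant $\gamma$.

\begin{theorem}\label{thm:fixed}
Fix $k\geq2$ and let $\Lambda_0,\dots,\Lambda_k$ be independent Gumbel variables. Then
\[S_{n,k}-(k-1)\log n+(2k-4)\log\log n\ \xrightarrow[n\to\infty]{(d)}\ \Lambda_1+\dots+\Lambda_k-\Lambda_0-\log v_k.\]
Moreover, the matrix $(d_{\mathcal T}(i,j)/\log n)_{i,j\leq k}$ converges in law to the matrix of distances between the leaves of a uniform fully parked tree with $k$ leaves.
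\end{theorem}

\begin{theorem}\label{thm:large}
Let $j_0$ be the first positive zero of $J_0$ and let $z_c=j_0J_1(j_0)$. If $k\to\infty$ and $k/n\to0$, then
\[\frac{S_{n,k}-(k-1)L+(2k-4)\log L}{k}\ \xrightarrow{\ \PP\ }\ \kappa:=1+\gamma+\log z_c\approx1.799.\]
\end{theorem}

In Theorem \ref{thm:large}, the ratio $k/n$ may tend to $0$ arbitrarily slowly. By a diagonal argument, it therefore applies to a small linear number of terminals: for every $\varepsilon>0$, every small enough $\alpha>0$ and all large $n$, with probability at least $1-\varepsilon$,
\begin{equation}\label{eq:linear}
\left|\frac{S_{n,\lfloor\alpha n\rfloor}}n-\alpha\Big(\log\frac1\alpha-2\log\log\frac1\alpha+\kappa\Big)\right|\leq\varepsilon\alpha.
\end{equation}
We do not determine the limit for a fixed value of $\alpha$.

Let us explain why parking appears. Measure lengths in units of $L$. A tree joining $q$ typical terminals has length at least about $q-1$. This applies to the subtrees of $\mathcal T$, whereas $\mathcal T$ itself has length about $k-1$. Now release a unit mass of cars at each terminal but one, let them drive towards the last terminal, and let an edge of length $\ell$ accommodate a mass $\ell$. The constraints on subtrees force all the cars to park, so that $\mathcal T$ ends up essentially full.

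We then follow the three steps of \cite{CC}, which build on \cite{LP,Chen,ACCH}. We decompose a parking configuration along its clusters of parked cars, we enumerate fully parked trees by an equation in which the flux is a catalytic variable, and we read a threshold at the singularity of the generating function. The enumeration itself turns out to be known in another guise: $(2\pi)^{2k-4}v_k$ is the Weil--Petersson volume of the moduli space of spheres with $k+1$ punctures \cite{Zog,KMZ}, and Budd \& Curien \cite{BC} express it as a volume of angle-labelled binary trees. On the probabilistic side, we grow disjoint balls around the terminals as in \cite{DG} (see also \cite{BvdH}), and we discard abnormally short substructures before computing moments, as is done for paths and cycles in \cite{Ding,MW}.

\paragraph{Examples.}
For $k=2$, Theorem \ref{thm:fixed} is Janson's limit law \cite{Jan99}. The next two cases are worked out in Section \ref{sec:ex}.\medskip\\
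\textit{Three terminals.} We have $S_{n,3}=2\log n-2\log\log n+O_\PP(1)$. The rescaled tree is a tripod with legs $1-x_1$, $1-x_2$ and $1-x_3$, where $(x_1,x_2,x_3)$ is uniform on the simplex.\medskip\\
\textit{Four terminals.} We have $S_{n,4}=3\log n-4\log\log n+O_\PP(1)$. The rescaled tree has two branch points, whose distance has density $\frac45(1-s)(1+4s+s^2)$ on $[0,1]$.

\paragraph{Outline of the paper.}
Section \ref{sec:parking} is deterministic. It computes the volume of fully parked trees and shows that this volume is stable when the constraint on the total length is relaxed. Section \ref{sec:proba} turns these estimates into matching bounds on $S_{n,k}$ and proves the two theorems.

\section{Continuous parking}\label{sec:parking}

\subsection{Fully parked trees}\label{sec:fpt}

For $m\geq2$, a \emph{shape} with $m$ leaves is a tree whose leaves are labelled $1,\dots,m$ and whose other vertices are unlabelled and have degree $3$. It has $2m-3$ edges. The set $\mathbb T_m$ of shapes has $(2m-5)!!\leq2^{m-1}(m-1)!$ elements. A \emph{subtree} $K$ of a shape $\bt$ is a nonempty connected union of edges, and $q(K)$ is the number of leaves of $\bt$ that it contains. For a real vector $\ell$ indexed by the edges, we write $\ell(K)=\sum_{e\in K}\ell_e$ and $|\ell|=\ell(\bt)$. For a set $D$ of leaves, $\mathbf 1_D$ is the sum over $i\in D$ of the indicator vectors of the edges incident to $i$.

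Given an oriented edge $\vec e$, let $\bt_{\vec e}$ consist of $e$ and of all the edges on the side of its tail, and let $j_{\vec e}$ be the number of leaves on that side. The \emph{flux} through $\vec e$ is
\[x_{\vec e}(\ell):=j_{\vec e}-\ell(\bt_{\vec e}).\]
It is an \emph{inner} flux if $\vec e$ points to a vertex of degree $3$. On the hyperplane $\mathcal H_\bt=\{|\ell|=m-1\}$, the other fluxes vanish, and
\begin{equation}\label{eq:reverse}
x_{\vec e}+x_{-\vec e}+\ell_e=1,
\end{equation}
where $-\vec e$ is the reversed edge. Still on $\mathcal H_\bt$, if $K$ is the subtree spanned by $q\geq2$ leaves, then
\begin{equation}\label{eq:subtree}
\ell(K)=q-1+\sum x_{\vec e},
\end{equation}
where the sum is over the edges outside $K$ which point to a vertex of $K$. These fluxes are inner.

We say that $(\bt,\ell)$ is \emph{fully parked} if $\ell\in\mathcal H_\bt$ and all coordinates and fluxes of $\ell$ are nonnegative. Such vectors form a polytope $P_\bt$. Let $\vol$ be the Lebesgue measure on $\mathcal H_\bt$ obtained by forgetting one coordinate (a unit mass if $m=2$), and set
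\[v_m:=\sum_{\bt\in\mathbb T_m}\vol(P_\bt).\]
A \emph{uniform} fully parked tree has law $\vol/v_m$ on the disjoint union of the $P_\bt$.

Let $\ell^\circ$ be equal to $2/3$ on the edges incident to a leaf and to $1/3$ on the others (for $m=2$, take $\ell^\circ=1$). Then $\ell^\circ\in\mathcal H_\bt$ and all its inner fluxes are $1/3$. In particular $v_m>0$. The dilate $P_\bt[\rho]:=\ell^\circ+\rho(P_\bt-\ell^\circ)$ has volume $\rho^{2m-4}\vol(P_\bt)$. Since fluxes are affine, for $\ell\in\mathcal H_\bt$ and $\eta\geq0$ we have
\begin{align}
&\text{all coordinates and inner fluxes of $\ell$ are}\geq-\eta\quad\Longrightarrow\quad\ell\in P_\bt[1+3\eta],\label{eq:out}\\
&\eta<1/3\text{ and }\ell\in P_\bt[1-3\eta]\quad\Longrightarrow\quad\text{all coordinates and inner fluxes of $\ell$ are}\geq\eta.\label{eq:in}
\end{align}

The three fluxes arriving at a vertex of a fully parked tree sum to $1$. After multiplication by $\pi$ they are the angles of a triangle, which is the link with \cite{BC}. The next result is thus a form of the formula of \cite{Zog,KMZ}. We include a short proof in the language of parking.

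\begin{proposition}[Enumeration]\label{prop:enum}
The volumes $v_m$ satisfy \eqref{eq:bessel}, and
\begin{equation}\label{eq:asym}
\log v_m=\log m!-m\log z_c+O(\log m).
\end{equation}
\end{proposition}

\begin{proof}
Orient $\bt\in\mathbb T_{j+1}$ towards the leaf $j+1$, and call $e_0$ the edge incident to this leaf. The change of variables $(\ell_e)_{e\neq e_0}\mapsto(x_e)_{e\neq e_0}$ is triangular and preserves volume. We have $\ell_e=a_e-x_e$, where $a_e=1$ if the tail of $e$ is a leaf, and $a_e=x_f+x_{f'}$ if $f,f'$ are the two edges pointing to this tail. By \eqref{eq:reverse}, the polytope $P_\bt$ is described by $x_{e_0}=0$ and
\[0\leq x_e\leq a_e\leq1\quad\text{for all }e.\]
For $x\in[0,1]$, let $f_j(x)$ be the volume defined by these inequalities when $x_{e_0}=x$, summed over $\mathbb T_{j+1}$. Then $f_j(0)=v_{j+1}$ and $f_1=1$. Splitting the tree at the tail of $e_0$ shows that $F(z,x)=\sum_jf_j(x)z^j/j!$ solves
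\[F(z,x)=z+\frac12\int_x^1(F*F)(z,a)\,da,\]
where $*$ is convolution on $\mathbb R_+$ in the second variable. Hence the $f_j$ are polynomials, $F(z,1)=z$, and $F=V-\frac12\int_0^xF*F$ with $V=F(z,0)$.

The linear map $x^i\mapsto i!\,y^{i+1}$ turns convolutions into products. The image $\Phi$ of $F$ thus satisfies $\Phi=yV-\frac y2\Phi^2$, which is solved by the Catalan series. Going back to $F$, we find
\[F(z,x)=\sum_{i\geq0}\frac{(-1)^i\,V^{i+1}x^{2i}}{2^i\,i!\,(i+1)!}.\]
At $x=1$ this reads $z=\psi(V)$ with $\psi(w)=\sqrt{2w}J_1(\sqrt{2w})$, which is \eqref{eq:bessel}.

The function $\psi$ is entire, and the zeros of $\psi'(w)=J_0(\sqrt{2w})$ are positive and simple. The first one is $w_c=j_0^2/2$, and $\psi(w_c)=z_c$. So $V$ is analytic along $[0,z_c)$ and has a square-root singularity at $z_c$. By Pringsheim's theorem, $z_c$ is its radius of convergence, and $V(z_c)=w_c$. At the other points of the circle $|z|=z_c$, positivity of the coefficients gives $|V(z)|<w_c$, so $\psi'(V(z))\neq0$ and $V$ extends analytically. Singularity analysis \cite[Chapter VI]{FS} yields $v_{j+1}/j!\sim\mathrm{cst}\cdot j^{-3/2}z_c^{-j}$, and \eqref{eq:asym} follows.
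\end{proof}

\subsection{Decomposition of admissible trees}

Let $\bt\in\mathbb T_m$. A nonnegative vector $\ell$ is \emph{admissible} if $\ell(K)\geq q(K)-1$ for every subtree $K$. This property is preserved when coordinates increase. Our main decomposition writes an admissible vector as a fully parked one plus some empty space.

\begin{lemma}\label{lem:park}
If $\ell$ is admissible, there is $p\in P_\bt$ with $p_e\leq\ell_e$ for all $e$. Moreover, if $|\ell|\leq m-1+h$, then $(m-1)\ell/|\ell|\in P_\bt[1+3h]$.
\end{lemma}

\begin{proof}
Orient $\bt$ towards the leaf $m$, which we call the root, and release a unit mass of cars at every other leaf. When a mass $a_e$ enters the edge $e$, a mass $p_e=\min(a_e,\ell_e)$ parks on it and the rest drives on. By induction, $x_{\vec e}(p)=a_e-p_e\geq0$. Say that $e$ \emph{overflows} if $a_e>p_e$, in which case $p_e=\ell_e$.

Let $v$ be the root or a vertex of degree $3$. Its cluster $\mathcal C$ is the union of the oriented paths of overflowing edges which end at $v$. If $\mathcal C$ is empty, no car reaches $v$. Otherwise $\mathcal C$ is a subtree, all its edges are full, and it receives no car from other edges. So the mass reaching $v$ is $q(\mathcal C)-\ell(\mathcal C)\leq1$ if $v$ has degree $3$, and $q(\mathcal C)-1-\ell(\mathcal C)\leq0$ if $v$ is the root. It follows that $|p|=m-1$ and that $a_e\leq1$ for all $e$. By \eqref{eq:reverse}, $x_{-\vec e}(p)=1-a_e\geq0$, so $p\in P_\bt$.

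Finally, $\ell'=(m-1)\ell/|\ell|$ satisfies $0\leq\ell'\leq\ell$. Thus $x_{\vec e}(\ell')\geq x_{\vec e}(\ell)\geq x_{\vec e}(p)-h\geq-h$ for every oriented edge, and we apply \eqref{eq:out}.
\end{proof}

The last bound is only useful when $h\ll1/m$. For large trees we have to allow $h=o(m)$.

\begin{lemma}[Stability of the volume]\label{lem:stable}
Let $h,\varepsilon>0$ and $N=\lfloor h/\varepsilon\rfloor$. The set of admissible $\ell\in\mathbb R_+^{2m-3}$ with $|\ell|\leq m-1+h$ has Lebesgue measure at most
\[\binom{2m-3+N}{N}\,\varepsilon\,(1+6\varepsilon)^{2m-4}\vol(P_\bt).\]
\end{lemma}

\begin{proof}
Keep the orientation towards the root, and let $e_0$ be the root edge. The \emph{partial sums} of a vector $u$ are the numbers $U_e=u(\bt_{\vec e})$. They determine $u$, since $u_e=U_e$ if the tail of $e$ is a leaf and $u_e=U_e-U_f-U_{f'}$ otherwise.

Write $\ell=p+u$ as in Lemma \ref{lem:park}, so that $u\geq0$ and $|u|\leq h$. Let $g$ be the vector with partial sums $\lfloor U_e/\varepsilon\rfloor$. Its coordinates are nonnegative integers, because the integer part is superadditive, and $|g|\leq N$. There are $\binom{2m-3+N}{N}$ such vectors.

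The partial sums of $u-\varepsilon g$ lie in $[0,\varepsilon)$. Subtract the total $s=|u-\varepsilon g|\in[0,\varepsilon)$ from the coordinate $e_0$ of this vector, and call $w$ the result. Then $|w|=0$ and the partial sums $W_e$ of $w$ lie in $[0,\varepsilon)$. Hence $p+w\in\mathcal H_\bt$, its coordinates are at least $-2\varepsilon$, and
\[x_{\vec e}(p+w)=x_{\vec e}(p)-W_e\geq-\varepsilon,\qquad x_{-\vec e}(p+w)=x_{-\vec e}(p)+W_e-w_e\geq0.\]
By \eqref{eq:out}, $p+w\in P_\bt[1+6\varepsilon]$. So $\ell-\varepsilon g$ lies in the cylinder with base $P_\bt[1+6\varepsilon]$ and height $\varepsilon$ in the direction $e_0$, which gives the bound.
\end{proof}

\section{Probabilistic consequences}\label{sec:proba}

All limits are taken along a sequence of pairs $(n,k)$ with $k\geq2$ and $L\to\infty$, and ``w.h.p.'' means with probability tending to $1$. We write $L^{O(m)}$ for a quantity between $L^{-Cm}$ and $L^{Cm}$, where $C$ is an absolute constant.

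We work in the multigraph $G$ in which each pair of vertices is joined by one edge for each point of a Poisson process of intensity $1/n$ on $(0,\infty)$, the point being the length of the edge. Only the shortest edge of each pair matters, so this does not change $\mathcal T$.

\subsection{Balls and connectors}

We begin with two standard facts. The first one is a crude bound for the graph distance $d$ in $G$.

\begin{lemma}\label{lem:crude}
For $1\leq j\leq n/2$ and any vertex $v$, we have $\EE[d(v,[j])^2]^{1/2}\leq C\log(en/j)$ and $\EE[S_{n,j}]\leq Cj\log(en/j)$.
\end{lemma}

\begin{proof}
Run Dijkstra's algorithm from $[j]$. The time spent with exactly $i$ vertices reached is exponential with mean $n/(i(n-i))$. Independently, it contributes to $d(v,[j])$ with probability at most $(n-i)/(n-j)$. By Minkowski's inequality, the $L^2$ norm is at most $\sum_{i=j}^{n-1}\frac2i\sqrt{n/(n-i)}$. This gives the first bound, and the second follows from $S_{n,j}\leq\sum_{i<j}d(i+1,[i])$.
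\end{proof}

The second one is the Poisson version of the inequalities of Harris and Janson, with the proof of \cite{Jan90}.

\begin{lemma}\label{lem:janson}
Let $\Pi$ be a Poisson process with diffuse intensity, and $\mathcal A$ a measurable family of nonempty finite sets of points. Let $Z$ be the number of members of $\mathcal A$ contained in $\Pi$, and suppose that $\mu=\EE[Z]<\infty$. Then $\PP(Z=0)\geq e^{-\mu}$. For $T\in\mathcal A$, let $Y_T$ count the members $T'\neq T$ which meet $T$ and are contained in $\Pi\cup T$. If $\EE[Y_T]\leq\delta$ for all $T$, then $\PP(Z=0)\leq e^{-(1-\delta)\mu}$.
\end{lemma}

\begin{proof}
Let $\Psi(s)=\EE[e^{-sZ}]$. By the Mecke formula \cite[Chapter 4]{LaPe}, $-\Psi'(s)$ is the integral of $e^{-s}\EE[e^{-sZ}e^{-sY_T}]$ against a measure of mass $\mu$ on $\mathcal A$. This expectation is at most $\Psi(s)$. Since $Z$ and $Y_T$ are increasing, the Harris inequality \cite[Chapter 20]{LaPe} shows that it is at least $\Psi(s)\PP(Y_T=0)\geq(1-\delta)\Psi(s)$. Now integrate $-\Psi'/\Psi$ over $(0,\infty)$.
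\end{proof}

\paragraph{Balls.}
Let $R$ be an integer and $r=\log R$. We will take $R=\lceil\log L\rceil$ for the lower bound and $R=\lceil e^{\sqrt L}\rceil$ for the upper bound. For $i=1,\dots,k$ in turn, delete the other terminals and the sets $B_1,\dots,B_{i-1}$, and run Dijkstra's algorithm from $i$ in what remains until $R$ vertices are reached, including $i$. They form the \emph{ball} $B_i$. Let $\tau_i$ be its radius. For $u\in B_i$, let $\tau_i-y(u)$ be the time at which $u$ was reached. The vertices outside the balls are called \emph{ordinary}, and we set $y(u)=0$ for them.

When $j$ vertices of a ball have been reached, the next one arrives at a deterministic rate between $j(1-kR/n)$ and $j$. So the $\tau_i$ are independent, and up to a factor $1+O(Re^{-L})$ each is distributed as the maximum of $R-1$ standard exponential variables. For both choices of $R$, uniformly in $i$,
\begin{equation}\label{eq:tau}
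\tau_i-r\xrightarrow{(d)}\Lambda,\qquad\EE[\tau_i-r]\to\gamma,\qquad\EE[(\tau_i-r)^2]=O(1).
\end{equation}

The \emph{reduced length} of an edge $uv$ which is not inside a ball is its length minus $y(u)+y(v)$. The edge is a \emph{collision} if this is negative. Apart from edges inside balls, the exploration only inspects edges $uv$ of length at most $y(u)$. It finds no such edge with $v$ ordinary, so collisions join two balls. Given the exploration, the edges of positive reduced length form a Poisson process of intensity $1/n$ on each pair, and the collisions form an independent Poisson process of intensity at most $1/n$.

Let $G^*$ be obtained by contracting each ball to a vertex and keeping the edges of positive reduced length, with their reduced lengths. Up to relabelling, it is a copy of $G$ in which $k$ fixed disjoint sets of size $R$ are contracted, and it is independent of the $\tau_i$ and of the collisions. A \emph{connector} is a tree of $G^*$, with at least one edge, all of whose leaves are balls. It is \emph{spanning} if it contains the $k$ balls. Let $S^*$ be the minimal length of a spanning connector.

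\begin{lemma}[Comparison]\label{lem:compare}
\emph{(i)} If a connector of length $s$ contains exactly the balls $(B_i)_{i\in I}$, all as leaves, then the terminals of $I$ can be joined in $G$ with length at most $s+\sum_{i\in I}\tau_i$.

\emph{(ii)} We have $S_{n,k}\geq S^*+\sum_i\tau_i-\mathcal E$, where $\mathcal E\geq0$ and $\EE[\mathcal E]=O(ke^{-L/2})$. With probability $1-O(ke^{-L/2})$, some edges of $\mathcal T$ form a spanning connector of length at most $S_{n,k}-\sum_i\tau_i$.
\end{lemma}

\begin{proof}
(i) If the connector enters $B_i$ at $u$, we pay $y(u)$ to restore the length of its last edge, and $\tau_i-y(u)$ to go from $u$ to $i$.

(ii) Follow a path of $\mathcal T$ from $i$ to another terminal. Let $u$ be the vertex from which it first leaves $B_i$. The part before $u$ has length at least $\tau_i-y(u)$, and the next edge loses $y(u)$ at its endpoint $u$ in the reduction. Hence the reduced lengths of the edges of $\mathcal T$ which are not inside a ball sum to at most $S_{n,k}-\sum_i\tau_i$. These edges connect all the balls.

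By \eqref{eq:tau}, the number of collisions and the sum of the absolute values of their reduced lengths both have mean $O((kR)^2r^2/n)=O(ke^{-2L/3})$. This proves the second claim. In general, we remove the collisions and add the shortest tree of $G^*$ joining the set $J$ of balls involved in a collision. Since $J$ is independent of $G^*$, Lemma \ref{lem:crude} and Jensen's inequality bound the mean length of this tree by $C\,\EE[|J|\log(en/|J|)]=O(kLe^{-2L/3})$. The first claim follows.
\end{proof}

\paragraph{Skeletons.}
Take a connector containing $m$ balls. Suppress its ordinary vertices of degree $2$, adding up the lengths. Then, by a fixed rule, insert edges of length $0$ so that the balls become leaves and the other vertices have degree $3$. The result is a shape $\bt\in\mathbb T_m$ with a vector $\ell\geq0$, which we call the \emph{skeleton}. The connector is \emph{degenerate} if some edge had to be inserted.

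\begin{lemma}\label{lem:count}
Fix a set of $m$ balls and $\bt\in\mathbb T_m$. The mean number of connectors containing exactly these balls, with skeleton in $\{\bt\}\times d\ell$, is at most
\[R^mn^{1-m}e^{|\ell|}\,\nu(d\ell),\qquad\text{where}\quad\nu(d\ell)=\prod_e\big(d\ell_e+R\,\delta_0(d\ell_e)\big).\]
\end{lemma}

\begin{proof}
We use the Mecke formula. Before the insertions, the tree has $m$ balls, some number $b$ of ordinary branch points, and $m+b-1$ paths between them. The branch points can be chosen in at most $n^b$ ways. A path with $h$ edges and length in $ds$ contributes at most $n^{h-1}n^{-h}s^{h-1}ds/(h-1)!$, and the sum over $h$ is
\begin{equation}\label{eq:path}
n^{-1}e^s\,ds.
\end{equation}
A ball of degree $j$ contributes a further factor $R^j$, and it causes $j-1$ insertions. Finally, the tree before the insertions is determined by $\bt$ and the set of inserted edges.
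\end{proof}

Note that $\nu$ is the image of the Lebesgue measure on $\mathbb R_+^{2m-3}$ under the map $(\ell_e)\mapsto((\ell_e-R)_+)$. The natural centrings for $S_{n,k}$ and $S^*$ are
\[\beta:=(k-1)\log n-(2k-4)\log L-\log v_k\qquad\text{and}\qquad t^*:=\beta-kr,\]
because $R^kn^{1-k}L^{2k-4}v_k=e^{-t^*}$. By \eqref{eq:asym} and Stirling's formula,
\begin{equation}\label{eq:beta}
\beta=(k-1)L-(2k-4)\log L+(1+\log z_c)k+O(\log k).
\end{equation}

\subsection{Lower bound}

In this section $R=\lceil\log L\rceil$ and $\lambda=L-4\log L$. A spanning connector is \emph{regular} if its skeleton $(\bt,\ell)$ is such that $\ell/\lambda$ is admissible.

\begin{proposition}\label{prop:lower}
\emph{(i)} Suppose that $k\leq\sqrt{\log L}$ and fix $x\in\mathbb R$. W.h.p., all spanning connectors are regular. Consider the regular connectors of length $s\leq t^*+x$, and the mean measure of the corresponding points $(s-t^*,\bt,(k-1)\ell/s)$. Up to a measure of total mass $o(1)$, which includes all the degenerate connectors, it is bounded by $e^ydy\otimes\vol/v_k$ on $(-\infty,x]\times\bigsqcup_\bt P_\bt$. Moreover,
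\[\PP(S^*>t^*+x)\geq\exp(-e^x)-o(1).\]

\emph{(ii)} Suppose that $k>\sqrt{\log L}$ and fix $\delta>0$. Then w.h.p.\ $S^*>t^*-\delta k$.
\end{proposition}

\begin{proof}
Call a ball \emph{bad} if it lies in a connector with $m\geq2$ balls and length less than $(m-1)\lambda$. Since $\lambda+R\leq L$ and $m-1\leq2m-3$, the $\nu$-measure of $\{|\ell|\leq(m-1)\lambda\}$ is at most $((2m-3)L)^{2m-3}/(2m-3)!\leq(eL)^{2m-3}$. By Lemma \ref{lem:count}, a given ball is bad with probability at most
\[\sum_{m\geq2}\binom{k-1}{m-1}|\mathbb T_m|\,R^mn^{1-m}e^{(m-1)\lambda}(eL)^{2m-3}\leq\sum_{m\geq2}\Big(\frac{2e^2R^2}{L^2}\Big)^{m-1}\leq\frac1L\]
for $L$ large. So the set $D$ of bad balls satisfies $\EE|D|\leq k/L$.

We claim that $\ell/\lambda+\mathbf 1_D$ is admissible for every spanning connector. Indeed, let $K$ be a subtree of its skeleton, containing $q'$ leaves outside $D$. It is enough to show that $\ell(K)\geq(q'-1)\lambda$, and we may assume $q'\geq2$. These $q'$ balls span a connector of length at most $\ell(K)$, which contains at least $q'$ balls and at least one ball which is not bad. The claim follows.

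\medskip
(i) Here $D$ is empty w.h.p., which gives the first assertion. By \eqref{eq:beta}, a regular connector of length $s\leq t^*+x$ has $0\leq s-(k-1)\lambda=O(k\log L)$. So $\sigma:=s/(k-1)=L+O(\log L)$, and Lemma \ref{lem:park} shows that $\ell/\sigma\in P_\bt[1+\eta]$ for a deterministic $\eta=O(k\log L/L)$. In the coordinates $(s,\ell/\sigma)$, the Lebesgue measure is $\sigma^{2k-4}ds\otimes\vol$. Both $(\sigma/L)^{2k-4}$ and $(1+\eta)^{2k-4}$ tend to $1$. Lemma \ref{lem:count} then gives the announced bound for nondegenerate connectors.

A term of $\nu$ with $j$ Dirac masses, where $1\leq j\leq2k-4$, gives $s$ a density at most $R^j(kL)^{2k-4-j}$. There are at most $4^k|\mathbb T_k|$ such terms in all, and $1/v_k$ is bounded. The mean number of degenerate regular connectors of length at most $t^*+x$ is therefore at most $e^xk^{O(k)}R/L=o(1)$.

So the mean number of regular connectors of length at most $t^*+x$ is at most $e^x+o(1)$. The last assertion follows from the first part of Lemma \ref{lem:janson}.

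\medskip
(ii) W.h.p.\ $|D|\leq k\log L/L$, and there are $e^{o(k)}$ subsets of $[k]$ of at most that size. Fix such a subset $D_0$ and a shape $\bt$, and let
\[Q=\{\ell\geq0:\ |\ell|\leq t^*\text{ and }\ell/\lambda+\mathbf 1_{D_0}\text{ is admissible}\}.\]
By \eqref{eq:beta} we have $t^*\leq(k-1)L$. If $\ell\geq0$ and $((\ell_e-R)_+)_e\in Q$, then $\ell/\lambda+\mathbf 1_{D_0}$ is admissible, and the sum of its coordinates is at most
\[\frac{(k-1)L+2kR}{\lambda}+|D_0|=k-1+O\Big(\frac{k\log L}{L}\Big).\]
Apply Lemma \ref{lem:stable} with $\varepsilon=(\log L)^2/L$, so that $N=O(k/\log L)=o(k)$. We obtain
\[\nu(Q)\leq\lambda^{2k-3}\,\varepsilon\,e^{o(k)}\vol(P_\bt)\leq L^{2k-4}e^{o(k)}\vol(P_\bt),\]
where we used that $(\log L)^2=e^{o(k)}$. Summing over $D_0$ and $\bt$, Lemma \ref{lem:count} gives
\[\PP(S^*\leq t^*-\delta k)\leq o(1)+e^{o(k)}R^kn^{1-k}L^{2k-4}v_k\,e^{t^*-\delta k}=o(1)+e^{-\delta k+o(k)}.\qedhere\]
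\end{proof}

\subsection{Upper bound}

In this section $R=\lceil e^{\sqrt L}\rceil$ and $M=\lfloor(\log L)^2\rfloor$. The reason for these choices is that $L^{O(M)}=o(R)$, so that crude counting suffices to control overlaps.

\begin{proposition}\label{prop:upper}
Let $2\leq m\leq M$, let $A$ be a fixed set of $a\geq\max(m,k/L^4)$ balls, and let $\theta\in[1/L,L]$. Define $t$ by
\begin{equation}\label{eq:t}
\binom amR^mn^{1-m}L^{2m-4}v_m\,e^t=a\theta.
\end{equation}
With probability at least $1-\exp(-(1-o(1))a\theta)$, there is a connector of length at most $t$ which contains exactly $m$ balls, all of them leaves and all in $A$. The $o(1)$ is uniform in $m$, $A$ and $\theta$.
\end{proposition}

\begin{proof}
We have $\binom am=k^mL^{O(m)}$, $a\theta=kL^{O(1)}$ and $v_m=L^{O(m)}$, so
\begin{equation}\label{eq:tcrude}
e^t=(n/k)^{m-1}R^{-m}L^{O(m)}.
\end{equation}
Let $\eta=L^{-1/3}$. A nondegenerate connector with $m$ balls, all in $A$, is \emph{good} if it has at most $L^2$ edges, its length $s$ lies in $[t-\log L,t]$, and its skeleton satisfies
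\[\frac{\ell+r\mathbf 1_{[m]}}{\sigma}\in P_\bt[1-3\eta],\qquad\text{where}\quad\sigma:=\frac{s+mr}{m-1}.\]
By \eqref{eq:tcrude}, $\sigma=L+O(\log L)$, and in particular $\eta\sigma>2r$. By \eqref{eq:in}, every point of $P_\bt[1-3\eta]$ thus corresponds to a positive vector $\ell$. We apply Lemma \ref{lem:janson} to good connectors, viewed as sets of edges.

\medskip\noindent
\textit{First moment.} For nondegenerate connectors, the computation of Lemma \ref{lem:count} is exact, except that the ordinary vertices must be distinct and chosen among $n-kR$. With at most $L^2$ edges, this costs a factor at least $1-L^2(kR+L^2)/n=1-o(1)$. Restricting the sums over the numbers of edges costs a factor $\PP(\mathrm{Poisson}(s)+2m-3\leq L^2)$, which is $1-o(1)$ because $s=O(ML)$. The mean number of good connectors is therefore
\[(1+o(1))\binom amR^mn^{1-m}\int_{t-\log L}^te^s\big(\sigma(1-3\eta)\big)^{2m-4}v_m\,ds=(1+o(1))\,a\theta.\]

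\noindent
\textit{Overlaps.} Fix a good connector $T$. It remains to show that $\EE[Y_T]=o(1)$ uniformly. Let $K\neq T$ be a nonempty connected union of edges of $T$, with length $w(K)$ and $q(K)$ balls. Then $q(K)<m$, and
\begin{equation}\label{eq:slack}
w(K)+q(K)r\geq(q(K)-1)\sigma+r.
\end{equation}
This is clear if $q(K)\leq1$. Otherwise, apply \eqref{eq:subtree} to the vector $(\ell+r\mathbf 1_{[m]})/\sigma$ and to the subtree spanned by the balls of $K$. The sum in \eqref{eq:subtree} is not empty, so it is at least $\eta$ by \eqref{eq:in}, and $\eta\sigma\geq r$.

Let $H$ be a nonempty set of edges of $T$, with components $K_1,\dots,K_c$, total length $w(H)$ and $q$ balls. We count the good connectors $T'\neq T$ with $T'\cap T=H$. Necessarily $H\neq T$, since a tree is spanned by its leaves. The edges of $T'\setminus H$ form paths whose endpoints are ordinary vertices of $H$, the $m-q$ other balls of $T'$, and $b\leq m$ new branch points. Contracting each $K_i$ in $T'$ leaves a tree, so the number of these paths is $p=c+(m-q)+b-1$.

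There are at most $(L^2+1+2m)^{2p}$ ways to say which endpoints are joined. The new balls contribute a factor at most $(kR)^{m-q}$, and the new branch points at most $n^b$. By \eqref{eq:path}, the paths contribute at most $n^{-p}e^{t-w(H)}t^p$. Summing over $b$, and then using \eqref{eq:tcrude} and $n=ke^L$, the mean number of such $T'$ is at most
\[L^{O(mc)}\Big(\frac{kR}n\Big)^{m-q}n^{1-c}e^{t-w(H)}=k\prod_{i=1}^c\frac{L^{O(m)}}k\,e^{(q(K_i)-1)L-q(K_i)r-w(K_i)}.\]
By \eqref{eq:slack} and $\sigma=L+O(\log L)$, each factor of the product is at most $L^{O(m)}/(kR)$. Finally, each $K_i$ is determined by its leaves, of which there are at most $m$. So there are at most $(L^2+1)^{mc}$ sets $H$ with $c$ components, and
\[\EE[Y_T]\leq k\sum_{c\geq1}\Big(\frac{L^{O(M)}}{kR}\Big)^c=o(1).\qedhere\]
\end{proof}

\subsection{Limit law: Theorem \ref{thm:fixed}}

Fix $k$, so that $\log L=\log\log n+o(1)$. Let $\Gamma_n=\sum_{i\leq k}(\tau_i-r)$ and $U=\Lambda_1+\dots+\Lambda_k-\Lambda_0$. For both choices of $R$, the variable $\Gamma_n$ is independent of $G^*$ and converges in law to $\Lambda_1+\dots+\Lambda_k$ by \eqref{eq:tau}. Note also that $\PP(-\Lambda_0>x)=\exp(-e^x)$.

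\paragraph{The length.}
Take first $R=\lceil e^{\sqrt L}\rceil$, and let $S^\circ$ be the minimal length of a spanning connector in which every ball is a leaf. Proposition \ref{prop:upper} with $m=a=k$ and $\theta=e^x/k$ gives $\PP(S^\circ-t^*>x)\leq\exp(-e^x)+o(1)$ for every $x$. By Lemma \ref{lem:compare}(i), $S_{n,k}-\beta\leq\Gamma_n+S^\circ-t^*$. Hence $\limsup\PP(S_{n,k}-\beta>y)\leq\PP(U>y)$ for every $y$.

From now on take $R=\lceil\log L\rceil$, and let $U_n=\Gamma_n+S^*-t^*$. Proposition \ref{prop:lower}(i) gives $\liminf\PP(U_n>y)\geq\PP(U>y)$. By Lemma \ref{lem:compare}(ii), $U_n\leq S_{n,k}-\beta$ w.h.p. So both $S_{n,k}-\beta$ and $U_n$ converge in law to $U$, which proves the first assertion.

\paragraph{The shape.}
These two variables are ordered w.h.p.\ and have the same limit law, so their difference tends to $0$ in probability. Furthermore $S^*-t^*=U_n-\Gamma_n$ is tight and independent of $\Gamma_n$. The characteristic function of a Gumbel variable does not vanish, so $S^*-t^*$ converges in law to $-\Lambda_0$.

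Let $T'$ be the spanning connector given w.h.p.\ by Lemma \ref{lem:compare}(ii). Its length lies between $S^*$ and $S_{n,k}-\sum_i\tau_i=S^*+o_\PP(1)$. By Proposition \ref{prop:lower}(i), it is w.h.p.\ regular and nondegenerate.

Define the \emph{matrix} of a spanning connector of length $s$ as the matrix of distances between the leaves of $(\bt,(k-1)\ell/s)$. Let $\pi$ be the law of this matrix for a uniform fully parked tree. Fix a measurable set $\mathcal B$ of matrices, $\delta>0$ and $x\in\mathbb R$. We count the regular connectors of length at most $\min(t^*+x,S^*+\delta)$ whose matrix is in $\mathcal B$. Adding edges can only decrease $S^*$. So by the Mecke formula and Proposition \ref{prop:lower}(i), their mean number is at most
\[o(1)+\pi(\mathcal B)\int_{-\infty}^xe^y\,\PP(S^*-t^*\geq y-\delta)\,dy\leq o(1)+e^\delta\pi(\mathcal B).\]
Letting $x\to\infty$ and $\delta\to0$, the probability that the matrix of $T'$ lies in $\mathcal B$ is at most $\pi(\mathcal B)+o(1)$. Hence this matrix converges in law to $\pi$.

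It remains to compare $T'$ with $\mathcal T$. As $T'$ is nondegenerate, its edges form a subtree of $\mathcal T$ with one leaf $u_i$ in each $B_i$. The other edges of $\mathcal T$ have total length $O_\PP(r)$. Since the leaves of $\mathcal T$ are terminals, $u_i$ is joined to some terminal by a possibly empty path of such edges. This terminal is at distance $O_\PP(r)=o_\PP(\log n)$ from $i$ in $G$, so it is $i$ w.h.p., by the first assertion for two terminals. Thus $d_{\mathcal T}(i,j)$ differs by $O_\PP(r)$ from the distance between $B_i$ and $B_j$ in $T'$. The length of $T'$ is $(1+o_\PP(1))(k-1)\log n$, and Theorem \ref{thm:fixed} follows.\qed

\subsection{Many terminals: Theorem \ref{thm:large}}

Let $k\to\infty$. By \eqref{eq:beta}, we have to show that $S_{n,k}=\beta+\gamma k+o_\PP(k)$. Passing to subsequences, we may treat different ranges of $k$ separately. By \eqref{eq:tau} and Chebyshev's inequality, for both choices of $R$,
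\begin{equation}\label{eq:lln}
\sum_{i\leq k}(\tau_i-r)=\gamma k+o_\PP(k).
\end{equation}
In both of its cases, Proposition \ref{prop:lower} gives $S^*\geq t^*-o_\PP(k)$. The lower bound then follows from Lemma \ref{lem:compare}(ii) and \eqref{eq:lln}.

For the upper bound, take $R=\lceil e^{\sqrt L}\rceil$. If $k\leq M$, apply Proposition \ref{prop:upper} with $m=a=k$ and $\theta=1$, so that $t=t^*+\log k$, and conclude by Lemma \ref{lem:compare}(i) and \eqref{eq:lln}.

Suppose now that $k>M$, and take $\theta=L$. For $a\geq k/L^4$ we have $\binom ka\leq(eL^4)^a$, and
\[M\sum_{a\geq2}(eL^4)^ae^{-aL/2}\to0.\]
So w.h.p.\ the conclusion of Proposition \ref{prop:upper} holds for all allowed $m$ and $A$ simultaneously. On this event we proceed greedily, starting from $A=[k]$. As long as $a=|A|>\max(1,k/L^4)$, we set $m=\min(M,a)$ and take a connector given by the proposition. We join its $m$ terminals in $G$ by Lemma \ref{lem:compare}(i), and remove all of them from $A$ except the one with the smallest $\tau_i$. Every terminal stays joined to an element of $A$, and there are $O(k/M)$ steps.

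A step involving the set $I$ of terminals costs at most $(t+mr)+\sum_{i\in I}(\tau_i-r)$. By \eqref{eq:t} and \eqref{eq:asym},
\[t+mr=\sum_{j=a-m+1}^{a-1}\log\frac{nz_c}{jL^2}+O(\log L).\]
The next step starts with $a-m+1$ balls, so the ranges of $j$ in different steps are disjoint. The summand is positive for all $j<k$. Hence the terms $t+mr$ add up to at most
\[\sum_{j=1}^{k-1}\log\frac{nz_c}{jL^2}+O\Big(\frac{k\log L}M\Big)\leq\beta+o(k).\]
In each step, the radius of the terminal which is kept is at most that of a removed one. So the other terms add up to at most
\[\sum_{i\leq k}(\tau_i-r)+\sum_{i\in I'}|\tau_i-r|,\]
where $I'$ consists of the final set $A$ and of one removed terminal per step. Since $|I'|=o(k)$, the last sum is $o_\PP(k)$ by the Cauchy--Schwarz inequality and \eqref{eq:tau}. By \eqref{eq:lln}, the total cost so far is at most $\beta+\gamma k+o_\PP(k)$.

If the final set $A$ is a singleton, we are done. Otherwise $2\leq|A|\leq j:=\lfloor k/L^4\rfloor$. We then add the shortest tree containing $[j]$, and a shortest path from each element of $A$ to $[j]$. By Lemma \ref{lem:crude}, this costs at most
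\[S_{n,j}+\Big(j\sum_{i\leq k}d(i,[j])^2\Big)^{1/2}=O_\PP\big(\sqrt{jk}\,L\big)=o_\PP(k).\]
Theorem \ref{thm:large} follows.\qed

\subsection{Examples}\label{sec:ex}

\textit{Three terminals.} There is a single shape. The fluxes $x_i=1-\ell_i$ arriving at its centre are nonnegative and sum to $1$, with no other constraint. So $P_\bt$ is a triangle and $v_3=1/2$.\medskip\\
\textit{Four terminals.} There are three shapes. Let $x$ and $x'$ be the two fluxes through the central edge, whose length is $s=1-x-x'$ by \eqref{eq:reverse}. Given $x$ and $x'$, the other fluxes range over a rectangle of area $(1-x)(1-x')$. The measure induced on $s\in[0,1]$ by one shape thus has density
\[\int_0^{1-s}(1-x)(s+x)\,dx=\frac{(1-s)(1+4s+s^2)}6.\]
Its mass is $5/24$, which gives $v_4=5/8$ and the density stated in the introduction.

\subsection{Perspectives}

The main remaining question is the value of the limit of $S_{n,\lfloor\alpha n\rfloor}/n$ for fixed $\alpha$. Any prediction, for instance from the cavity equations of \cite{Bay}, can now be tested against \eqref{eq:linear}. In our proof, the radii of the balls produce Gaussian fluctuations of variance about $\pi^2k/6$. We expect these to be the true fluctuations when $k\to\infty$ and $k=o(n)$, but our error term is too large to show it. Lastly, the same polytopes should govern the fluctuations of the worst-case Steiner tree of \cite{DG}, which are known for $k=2$ by \cite{BvdH}.

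\end{document}
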